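\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,bm,natbib,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assump}{Assumption}
\newenvironment{myassump}[1]{\renewcommand\theassump{#1}\begin{assump}}{\end{assump}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\indep{\perp\!\!\!\perp}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\ind}{\bm{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{\sc Identifying Spillover Effects of Weighted Exposures: A Sharp Smoothing Threshold}
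\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spillovers are often measured by comparing outcomes across values of a weighted sum of other units' treatments. Under unrestricted interference, such comparisons are known to be convex averages of unit-level effects when the sum counts independent binary treatments. With unequal weights they can have the wrong sign, and binning the exposure does not remove the problem. We prove that Gaussian kernel smoothing removes it exactly, for all nonnegative weights, all bounded independent treatments, and any form of interference. Measured in units of the largest contribution of a single treatment, the critical bandwidth is $\sqrt{\log(2\pi^2N)/(2\pi^2)+o(1)}$, where $N$ is the effective number of neighbors. A bandwidth of two suffices whenever $N\le 10^{15}$. A bandwidth of order $\sqrt{\log N}$ also suffices for clustered designs, and for complete-information selection games throughout Dobrushin's uniqueness region. Beyond that region the required bandwidth can be of order $N$. The results extend Efron's monotonicity theorem to summands that need be neither log-concave nor independent.

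\bigskip
\noindent {\sc JEL Codes}: C14, C21, C31

\noindent {\sc Keywords}: causal inference, identification, interference, kernel regression, stochastic dominance
\end{abstract}

\section{Introduction}\label{sintro}

Suppose that $n$ units receive treatments $\bm D=(D_j)_{j=1}^n$ and that the outcome $Y_i$ of unit $i$ may depend on all of them. A researcher who wants to know whether spillovers are positive or negative typically forms an exposure
\begin{equation*}
T_i=\sum_{j=1}^n w_{ij}D_j,\qquad w_{ij}\ge 0,
\end{equation*}
and asks whether outcomes rise with $T_i$. The weights are chosen for convenience, so there is little reason to think that $\bm D$ affects $Y_i$ only through $T_i$. This paper determines when the nonparametric regression of $Y_i$ on $T_i$ is causal nonetheless. The standard we use is that the difference between any two points on the regression curve be a convex average of effects $Y_i(\bm d)-Y_i(\bm d')$ with $\bm d\ge\bm d'$. If this fails, the curve can slope downward although every treatment benefits every unit.

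\cite{leung} formulates this standard and proves that it is met when $T_i$ counts conditionally independent binary treatments. He also shows by example that the result extends neither to unequal weights nor to arbitrary dependent treatments. These exceptions matter in practice. \cite{mk} measure exposure by the number of pupils in nearby treated schools, which weights each school's treatment by its enrollment. Distance-weighted exposures, shift-share regressors \citep{bhj}, and exposures in bipartite experiments \citep{harshaw} are also weighted sums. Treatments are frequently doses, and in observational data they are frequently chosen in response to the choices of peers.

We show that a small amount of smoothing restores the causal interpretation in all of these directions. Let $g_h$ be the $N(0,h^2)$ density and $\Ct_i$ the controls. We study the {\em smoothed exposure contrast}
\begin{equation}\label{tau}
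\tau(t,t')=\frac1n\sum_{i=1}^n\big(m_i(t)-m_i(t')\big),\qquad
m_i(t)=\frac{\E[Y_i\,g_{h_i}(t-T_i)\mid\Ct_i]}{\E[g_{h_i}(t-T_i)\mid\Ct_i]}.
\end{equation}
Thus $m_i$ is the population kernel regression with bandwidth $h_i$. None of our results restricts interference, and all of the representations are exact in finite populations.

Our first theorem covers independent treatments with arbitrary bounded distributions. Normalize the largest possible contribution of one treatment to $T_i$ to one. Let $N$ be the sum of squared contributions, which is at most the number of neighbors. We show that $\tau(t,t')$ is a convex average of unit-level effects for all $t>t'$ once the bandwidth is at least $\max\{2,\frac13\sqrt{\log N}\}$. For comparison, the standard deviation of $T_i$ is typically of order $\sqrt N$. We also find the smallest bandwidth $h^*(N)$ that guarantees the conclusion:
\begin{equation*}
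h^*(N)^2=\frac{\log(2\pi^2N)}{2\pi^2}+o(1).
\end{equation*}
The manner of smoothing is important. Comparisons of adjacent bins can have the wrong sign however wide the bins are.

Our second theorem allows positive dependence of any strength within clusters, as in randomized saturation designs. The third considers a single network on which units select into treatment in a complete-information logit game. A bandwidth of order $\sqrt{\log N}$ suffices whenever the total influence of peers on each unit is bounded by a constant below one. For any constant above one there are games that require a bandwidth of order $N$.

\bigskip
\noindent{\bf Related Literature.} Exposure mappings are due to \cite{manski} and \cite{as}. \cite{savje} proposes using them to define estimands without assuming that they describe interference. \cite{aat} and \cite{le} examine the policy relevance of these estimands, and \cite{py} study pseudo-true estimands. \cite{oa} study the role of independence across assignments. The closest paper is \cite{leung}, whose framework we adopt. Outside the interference literature, \cite{caetano} show that marginal effects of an aggregated treatment can load on ``incongruent'' comparisons in which some component falls. Our theorems give conditions under which such comparisons can be avoided.

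Linear estimands are simpler. They are governed by $\cov(Y_i,T_i\mid\Ct_i)$, whose sign is controlled by the FKG inequality \citep{fkg}, and \cite{bhj} obtain convex weights for linear shift-share estimands. These results concern one slope averaged over the distribution of $T_i$. Ours concern every pair of points on the regression curve.

Leung's result rests on the theorem of \cite{efron} that independent log-concave variables are stochastically increasing in their sum. \cite{sw} extend that theorem to certain bivariate densities, and \cite{hs} apply it to regression with measurement error. We are not aware of an earlier version for arbitrary bounded summands or for weighted sums in Ising models. Our proofs borrow several ideas. Induction on a covariance by conditioning on one coordinate comes from \cite{fm}; see also \cite{kn}. Exponential tilting followed by Fourier inversion is a classical route to log-concavity \citep{or}, and oscillations of smoothed binomial distributions are studied by \cite{bm}. For the selection game we use a telescoping recursion in the style of \cite{weitz}. Zero-free regions for this model are due to \cite{bb}, and we need in addition a relative error bound on the derivative of the log odds. For independent binary treatments, the kernel-weighted distributions below are rank-one antiferromagnetic Ising models, whose mixing times are studied by \cite{ms}.

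\bigskip
\noindent{\bf Outline.} Section \ref{sset} gives the setup. Section \ref{sind} treats independent assignments, beginning with examples of sign reversals. Section \ref{sdep} treats dependent assignments, and Section \ref{sconc} concludes. Supporting lemmas are in Appendix \ref{slem} and proofs in Appendix \ref{sproofs}.

\section{Setup}\label{sset}

Each treatment $D_j$ takes values in an interval of finite length $\ell_j>0$. It may be discrete, continuous, or mixed, and $\ell_j=1$ in the binary case. Potential outcomes $Y_i(\bm d)$ are jointly measurable random functions of the full assignment vector with an integrable envelope, and $Y_i=Y_i(\bm D)$. We maintain two assumptions throughout.

\begin{myassump}{UC}\label{aUC}
For each $i$, $Y_i(\cdot)\indep\bm D\mid\Ct_i$.
\end{myassump}

\begin{myassump}{ADD}\label{aADD}
For each $i$, $T_i=\sum_j w_{ij}D_j$, where the weights are nonnegative and not all zero. The weights and the bandwidth $h_i>0$ are functions of $\Ct_i$.
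\end{myassump}

Let $p_{i,t}$ be the distribution of $\bm D$ given $\Ct_i$, reweighted in proportion to $g_{h_i}(t-T_i)$. Equivalently, it is the distribution of $\bm D$ given $\Ct_i$ and $T_i+h_iZ=t$, where $Z$ is an independent standard normal variable. By Assumption \ref{aUC}, $m_i(t)$ is the mean of $\E[Y_i(\bm d)\mid\Ct_i]$ over $\bm d\sim p_{i,t}$.

\begin{definition}\label{dord}
The contrasts of unit $i$ are {\em ordered} if, for all $t>t'$, there is a coupling $\bm D^*_{i,t}\ge\bm D^*_{i,t'}$ a.s.\ with $\bm D^*_{i,t}\sim p_{i,t}$ and $\bm D^*_{i,t'}\sim p_{i,t'}$.
\end{definition}

If every unit's contrasts are ordered, we may draw the couplings independently of $Y_i(\cdot)$ given $\Ct_i$ and obtain the {\em convex average representation}
\begin{equation}\label{car}
\tau(t,t')=\frac1n\sum_{i=1}^n\E\big[Y_i(\bm D^*_{i,t})-Y_i(\bm D^*_{i,t'})\mid\Ct_i\big],\qquad \bm D^*_{i,t}\stackrel{a.s.}{\ge}\bm D^*_{i,t'},
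\end{equation}
for all $t>t'$. Conversely, suppose some unit's contrasts are not ordered. By Strassen's theorem (Lemma \ref{lbasic}), there are then potential outcomes that are nondecreasing in every treatment and yet give $\tau(t,t')<0$ for some $t>t'$. We call this a {\em sign reversal}. The same terms apply when the kernel is replaced by conditioning on a value of $T_i$ or on a bin.

\begin{remark}
To isolate spillovers, set $w_{ii}=0$ and also condition on the value of $D_i$. Every class of assignment mechanisms below is closed under this conditioning. Our subject is identification. When the assignment mechanism is known, so is the denominator in \eqref{tau}, and dropping the expectation from the numerator gives an unbiased estimator.
\end{remark}

\section{Independent Assignments}\label{sind}

\begin{myassump}{CI}\label{aCI}
For each $i$, $D_1,\dots,D_n$ are mutually independent given $\Ct_i$.
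\end{myassump}

\subsection{Sign Reversals}

We first show that three natural approaches do not yield \eqref{car}.

\begin{proposition}\label{prev}
Let treatments be independent and binary with probabilities in $(0,1)$.
\begin{enumerate}[(a)]
\item The distributions of $\bm D\mid T_i=t$ are ordered over the support of $T_i$ if and only if all positive weights $w_{ij}$ are equal.
\item For every integer $k\ge0$, there is a design with fair coins and weights in $\{\frac12,1\}$ in which the contrast between two adjacent bins of width $k+\frac12$ has a sign reversal.
\item Replace $g_h$ by any fixed positive, continuous, integrable kernel. There is a design with fair coins and weights in $[0,1]$ that has a sign reversal.
\end{enumerate}
\end{proposition}

For an illustration, let $T_i=S+D_0/2$, where $S$ counts the treated among many neighbors, and let $Y_i=D_0$. The regression of $Y_i$ on $T_i$ equals zero at integers and one at half-integers. A bin that begins and ends at half-integers overrepresents $D_0=1$, and the next bin of equal width underrepresents it. A smooth kernel damps this oscillation. However, the underlying trend is also weak, since $T_i$ says little about any one of many neighbors. By (c), no fixed kernel damps the oscillation enough for all neighborhood sizes.

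\subsection{Representation Result}

Let $r_{ij}=w_{ij}\ell_j$, the most that unit $j$ can change $T_i$. Define
\begin{equation}\label{rN}
\bar r_i=\max_j r_{ij},\qquad N_i=\sum_j r_{ij}^2/\bar r_i^2 .
\end{equation}
We call $N_i$ the effective number of neighbors. It lies between one and the number of positive weights.

\begin{theorem}\label{tind}
Suppose Assumptions \ref{aUC}, \ref{aADD}, and \ref{aCI} hold.
\begin{enumerate}[(a)]
\item If $h_i\ge\bar r_i\max\{2,\frac13\sqrt{\log N_i}\}$ for all $i$, then all contrasts are ordered and \eqref{car} holds.
\item Let $h^*(N)$ be the infimum of the bandwidths at which unit $i$'s contrasts are ordered for all treatment distributions and weights with $\max_jr_{ij}\le1$ and $\sum_jr_{ij}^2\le N$. Every bandwidth above $h^*(N)$ has this property, and as $N\to\infty$,
\begin{equation*}
h^*(N)^2=\frac{\log(2\pi^2N)}{2\pi^2}+o(1).
\end{equation*}
\end{enumerate}
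\end{theorem}

Since $e^{36}>10^{15}$, part (a) says that in any realistic application it is enough to set $h_i=2\bar r_i$. This rule uses only the weights and the ranges of the treatments. For a weighted share of treated neighbors, the bandwidth is twice the largest share held by one neighbor.

\begin{example}\label{ecl}
Suppose whole clusters are treated independently and $T_i$ counts $i$'s treated neighbors, who may belong to different clusters. Unit-level treatments are dependent, but $T_i$ is a weighted sum of independent cluster-level treatments. Theorem \ref{tind} applies to the latter, with $\bar r_i$ equal to the largest number of $i$'s neighbors in a single cluster.
\end{example}

\begin{remark}
The smoothed contrast remains local. Under the conditions of (a), the standard deviation of $T_i$ under $p_{i,t}$ is at most $h_i$. This follows from Lemma \ref{llc}, because the density $G$ of $T_i+h_iZ$ satisfies $h_i^4(\log G)''(t)=\var_{p_{i,t}}(T_i)-h_i^2$. Bins can also be used once their edges are blurred. Conditioning $T_i+h_iZ$ on a higher rather than a lower bin gives a mixture of ordered comparisons.
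\end{remark}

\begin{remark}
Passing from $\bm D^*_{i,t'}$ to $\bm D^*_{i,t}$ one coordinate at a time writes \eqref{car} as a nonnegatively weighted sum of effects of raising one treatment with all others fixed. With binary treatments, the total weight on the effect of $j$ on $i$ is $n^{-1}\{p_{i,t}(D_j=1)-p_{i,t'}(D_j=1)\}$, which depends only on the assignment mechanism and the researcher's choices.
\end{remark}

\begin{remark}
Additivity cannot be dropped. Let $T_i=\max\{D_1,2D_2\}$ with fair coins, a measure of proximity to the nearest treated unit. The odds of $D_1=1$ under $p_{i,t}$ are $\{g_h(t-1)+g_h(t-2)\}/\{g_h(t)+g_h(t-2)\}$. They exceed one for $t>1/2$ and tend to one as $t\to\infty$. Hence $Y_i=D_1$ gives a sign reversal at every bandwidth.
\end{remark}

\subsection{Reduction to First Stages}

Ordering requires one inequality for every nondecreasing function of $n$ treatments. The next result reduces these to statements about one treatment at a time. It requires no independence and is the first step in the proofs of all three theorems. A {\em box} is a product of intervals.

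\begin{proposition}\label{pfs}
Suppose that, given $\Ct_i$, $\bm D$ has finite support and all weights $w_{ij}$ are positive. If $t\mapsto p_{i,t}(D_j>c\mid\bm D\in Q)$ is nondecreasing for all $j$, $c$, and boxes $Q$ of positive probability, then unit $i$'s contrasts are ordered.
\end{proposition}

So if any form of interference produces a sign reversal, then an outcome that depends on a single treatment produces one after conditioning on some box. Under Assumption \ref{aCI}, this is ruled out when the smoothed density of the rest of the exposure is log-concave. The threshold arises as follows. With $N$ fair coins and equal weights, the logarithm of that density has average curvature about $-4/N$ near its center. The integer lattice adds an oscillation to the curvature with amplitude about $8\pi^2e^{-2\pi^2h^2}$. These balance at $h^*(N)$, and the proof shows that no other weights or distributions are asymptotically worse.

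\section{Dependent Assignments}\label{sdep}

In this section treatments are binary. Some form of positive dependence is necessary. If contrasts are ordered, then $\E[D_j\mid T_i+h_iZ,\Ct_i]$ is nondecreasing in $T_i+h_iZ$, so $\cov(D_j,T_i\mid\Ct_i)\ge0$ for all $j$. When the total number treated is fixed, for example, these covariances sum to zero, and no bandwidth works unless $T_i$ is constant. We call a probability mass function $\mu$ {\em affiliated} if $\mu(\bm d\vee\bm d')\mu(\bm d\wedge\bm d')\ge\mu(\bm d)\mu(\bm d')$ for all $\bm d,\bm d'$.

\subsection{Clustered Designs}

\begin{myassump}{CL}\label{aCL}
For each $i$, given $\Ct_i$, the units are partitioned into clusters $B_1,\dots,B_q$ whose treatment vectors are mutually independent, each with an affiliated distribution.
\end{myassump}

\begin{example}
In a randomized saturation design, each cluster draws a saturation level $P$, and its $m$ members are treated independently with probability $P$. An assignment with $k$ treated members has probability $\E[P^k(1-P)^{m-k}]$. By H\"older's inequality this is log-convex in $k$, so the distribution is affiliated. The selection game of the next subsection is also affiliated, so Assumption \ref{aCL} allows it to be played within clusters with peer effects of any strength.
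\end{example}

\begin{theorem}\label{tcl}
Suppose Assumptions \ref{aUC}, \ref{aADD}, and \ref{aCL} hold. Define $\bar r_i$ and $N_i$ by \eqref{rN} using the cluster totals $r_{ic}=\sum_{j\in B_c}w_{ij}$. There is a universal constant $C$ such that, if $h_i\ge C\bar r_i\sqrt{1+\log N_i}$ for all $i$, then all contrasts are ordered and \eqref{car} holds.
\end{theorem}

\cite{leung} covers saturation designs when the exposure is the saturation level assigned to a unit's own cluster. Theorem \ref{tcl} covers exposures built from realized treatments, and it is most informative when they span many clusters. By Theorem \ref{tind}(b), applied to cluster-level treatments, the order of the bandwidth cannot be improved.

\subsection{Peer Effects in Selection}

\begin{myassump}{SG}\label{aSG}
For each $i$,
\begin{equation}\label{game}
\prob(\bm D=\bm d\mid\Ct_i)\propto\exp\Big(\sum_jb_jd_j+\sum_{j<k}J_{jk}d_jd_k\Big),\qquad\bm d\in\{0,1\}^n,
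\end{equation}
where $b_j\in\R$ and $J_{jk}=J_{kj}\ge0$ are functions of $\Ct_i$ satisfying $\sum_{k\ne j}\tanh(J_{jk}/4)\le\alpha$ for all $j$.
\end{myassump}

Let $\Lambda(x)=1/(1+e^{-x})$. Suppose that units revise their choices one at a time, each observing the current choices of the others and taking up treatment with probability $\Lambda(b_j+\sum_{k\ne j}J_{jk}D_k)$. Then \eqref{game} is the stationary distribution of play \citep{blume}. \cite{ttfs} and \cite{chy} use models of this form for treatment assignment. The term $\tanh(J_{jk}/4)$ bounds the effect of $k$'s choice on $j$'s take-up probability, and $\alpha<1$ is Dobrushin's uniqueness condition. In a large group with uniform interactions, $\alpha=1$ is the point beyond which multiple equilibria can occur \citep{bd}. We place no other restriction on the network or the intercepts.

In the incomplete-information games considered by \cite{leung}, choices are conditionally independent. Here they are not. Raising $T_i$ also shifts the treatments of units with zero weight, however distant, and these may affect $Y_i$ arbitrarily.

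\begin{theorem}\label{tsg}
Suppose Assumptions \ref{aUC}, \ref{aADD}, and \ref{aSG} hold, and define $\bar r_i$ and $N_i$ by \eqref{rN} with $r_{ij}=w_{ij}$.
\begin{enumerate}[(a)]
\item For each $\alpha<1$ there is a constant $C_\alpha$ such that, if $h_i\ge C_\alpha\bar r_i\sqrt{1+\log N_i}$ for all $i$, then all contrasts are ordered and \eqref{car} holds.
\item For each $\alpha>1$ there is $c_\alpha>0$ such that, for all large $n$, some game satisfying Assumption \ref{aSG}, with all weights equal to one, has a sign reversal at every bandwidth in $(0,c_\alpha n]$.
\end{enumerate}
\end{theorem}

The constant in (a) depends only on $\alpha$, so the weights may decay arbitrarily fast with distance. Both orders are sharp. Independent treatments are a special case of (a), and Theorem \ref{tcl} with a single cluster shows that a bandwidth of order $n$ always suffices in (b).

\section{Conclusion}\label{sconc}

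With unequal weights, conditioning exactly on an exposure compares assignments that add some treatments and remove others. We have shown that Gaussian smoothing on the scale of one unit's contribution yields an estimand that needs no such comparisons, whatever the form of interference. The bandwidth therefore plays a role in identification as well as estimation. Letting it shrink below the threshold gives up the guarantee of a causal interpretation, even with unlimited data.

Our lower bounds are worst-case statements, and reversals just below the threshold may be small. We have not optimized the constants in Theorems \ref{tcl} and \ref{tsg} or treated the critical case $\alpha=1$. Large-sample inference requires additional conditions on the dependence between outcomes, which we have not studied.

\appendix
\numberwithin{equation}{section}

\section{Supporting Lemmas}\label{slem}

In both appendices we fix a unit and a value of its controls and drop them from the notation. Thus $\mu$ is the distribution of $\bm D$, $T=\sum_jw_jD_j$, and $p_t\propto g_h(t-T)\mu$. The imaginary unit is $\ii$. We use the FKG inequality \citep{fkg}: under an affiliated distribution, any two nondecreasing functions have nonnegative covariance.

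The {\em tilt} of $\mu$ by $\lambda\in\R$ is the distribution proportional to $e^{\lambda T}\mu$. We have
\begin{equation}\label{tilt}
g_h(t-T)=e^{-\lambda t+\lambda^2h^2/2}\,e^{\lambda T}g_h(t-\lambda h^2-T).
\end{equation}
So tilting shifts the argument of the density of $T+hZ$ by $\lambda h^2$ and changes its logarithm by an affine function. The map $\lambda\mapsto\lambda h^2+\E_\lambda[T]$ is a continuous increasing bijection of $\R$. Hence any point $t$ can be moved to the mean of $T$ by a tilt.

\begin{lemma}\label{lbasic}
(a) For distributions $p,p'$ on $\R^n$, there is a coupling $\bm X\ge\bm X'$ with $\bm X\sim p$ and $\bm X'\sim p'$ if and only if $\int f\,dp\ge\int f\,dp'$ for all bounded, measurable, nondecreasing $f$. This relation is preserved under weak limits. (b) Contrasts that are ordered at bandwidth $h$ are ordered at every $h'>h$.
\end{lemma}

\begin{proof}
For (a), see \cite{kko}. For (b), let $W=T+hZ$ and $W'=W+(h'^2-h^2)^{1/2}Z'$ for an independent standard normal $Z'$. The distribution of $\bm D$ given $W'=t$ is the mixture of $p_u$ over $u\sim(W\mid W'=t)$. The mixing distribution has a monotone likelihood ratio in $t$.
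\end{proof}

In the next two lemmas, $X_j$ are finitely many independent variables taking values in intervals of lengths $r_j\le1$. Let $v_j=\var(X_j)\le r_j^2/4$ and $V=\sum_jv_j$, and let $\varphi$ be the characteristic function of $\sum_j(X_j-\E X_j)$. Let $\tilde X_j$ be the difference of two independent copies of $X_j$, and put
\begin{equation*}
\psi(\omega)=\exp\Big(-\frac12\sum_j\E[1-\cos\omega\tilde X_j]\Big).
\end{equation*}
This is the characteristic function of a compound Poisson variable.

\begin{lemma}\label{lcf}
We have $|\varphi|\le\psi$ everywhere, and $\psi(\omega)\le e^{-V(1-\cos\omega)}$ for $|\omega|\le2\pi$. For $|\omega|\le1$,
\begin{equation}\label{low}
|\varphi(\omega)-e^{-V\omega^2/2}|\le\tfrac15V|\omega|^3\exp\big(-\tfrac{11}{24}(V-\tfrac14)\omega^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The $j$th factor of $\varphi$ satisfies $|\varphi_j(\omega)|^2=\E\cos\omega\tilde X_j\le\exp(-\E[1-\cos\omega\tilde X_j])$. For $|x|\le1$ and $|\omega|\le2\pi$, concavity of the sine on $[0,\pi]$ gives $1-\cos\omega x\ge x^2(1-\cos\omega)$. Since $\E\tilde X_j^2=2v_j$, the first two claims follow.

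For $|\omega|\le1$ we have $1-\cos\omega\ge11\omega^2/24$, so both $|\varphi_j(\omega)|$ and $e^{-v_j\omega^2/2}$ are at most $e^{-11v_j\omega^2/24}$. Comparing each with $1-v_j\omega^2/2$ gives
\begin{equation*}
|\varphi_j(\omega)-e^{-v_j\omega^2/2}|\le v_j|\omega|^3/6+v_j^2\omega^4/8\le v_j|\omega|^3/5.
\end{equation*}
Replacing the factors one at a time yields \eqref{low}.
\end{proof}

\begin{lemma}\label{llc}
Suppose $\sum_jr_j^2\le N$ with $N\ge1$, and let $G$ be the density of $\sum_jX_j+hZ$.
\begin{enumerate}[(a)]
\item If $h\ge\max\{2,\frac13\sqrt{\log N}\}$, then $G$ is log-concave.
\item For each $\epsilon>0$ there is $N_\epsilon$ such that $G$ is log-concave whenever $N\ge N_\epsilon$ and $2\pi^2h^2\ge\log(2\pi^2N)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tilting preserves independence and the ranges. By \eqref{tilt}, it suffices to show $(\log G)''(0)\le0$ when $S=\sum_jX_j$ has mean zero, and for this it suffices to show $G''(0)\le0$. Now $h^4G''(0)=\E[(S^2-h^2)g_h(S)]\le(V-h^2)\E g_h(S)$, because $g_h(S)$ is a decreasing function of $S^2$. So we may assume $V>h^2$.

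Put $U=V+h^2\le2V$ and $\bar\omega=2\pi-1$. By Fourier inversion,
\begin{equation}\label{inv}
-2\pi G''(0)=\int\omega^2\varphi(\omega)e^{-h^2\omega^2/2}\,d\omega .
\end{equation}
With $e^{-V\omega^2/2}$ in place of $\varphi$, the integral equals $\sqrt{2\pi}\,U^{-3/2}$. Let $e_1,e_2,e_3$ be the integrals of
\begin{equation*}
(2\pi)^{-1/2}U^{3/2}\,\omega^2\,|\varphi(\omega)-e^{-V\omega^2/2}|\,e^{-h^2\omega^2/2}
\end{equation*}
over $|\omega|\le1$, $1<|\omega|\le\bar\omega$, and $|\omega|>\bar\omega$. It is enough to prove $e_1+e_2+e_3\le1$.

Assume $h\ge2$. Then $\frac{11}{24}(V-\frac14)+\frac12h^2\ge\frac{11}{24}U$. Using \eqref{low}, $\int|\omega|^5e^{-a\omega^2}d\omega=2/a^3$, and $VU^{-3/2}\le2/(3\sqrt3h)$,
\begin{equation}\label{e1}
e_1\le\frac{2}{5\sqrt{2\pi}}\Big(\frac{24}{11}\Big)^3\frac{V}{U^{3/2}}\le\frac{0.64}{h}.
\end{equation}
On the second region $1-\cos\omega\ge0.45$, and $\int_{|\omega|>1}\omega^2e^{-2\omega^2}d\omega\le2\int_1^\infty\omega^3e^{-2\omega^2}d\omega=\frac34e^{-2}$. By Lemma \ref{lcf},
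\begin{equation}\label{e2}
e_2\le0.082\,(2V)^{3/2}e^{-0.45V}.
\end{equation}
On the third region we use $|\varphi-e^{-V\omega^2/2}|\le2$ and $\omega^2\le|\omega|^3/\bar\omega$ to obtain
\begin{equation}\label{e3}
e_3\le\frac{4(2V)^{3/2}}{\sqrt{2\pi}}\Big(\frac{\bar\omega}{h^2}+\frac2{\bar\omega h^4}\Big)e^{-\bar\omega^2h^2/2}\le6.1\,V^{3/2}e^{-13.95h^2}.
\end{equation}

\medskip\noindent{\bf Part (a).} Here $e_1\le0.32$. The bound \eqref{e2} decreases in $V\ge4$, so $e_2\le0.31$. Since $V\le N/4\le e^{9h^2}/4$, we have $e_3\le(6.1/8)e^{-0.45h^2}\le0.13$. The sum is less than one.

\medskip\noindent{\bf Part (b).} Consider any sequence of instances with $N\to\infty$. By (a) we may assume $h^2\le(\log N)/9$. Since $V>h^2\to\infty$, both $e_1$ and $e_2$ tend to zero. Also $e^{-13.95h^2}\le N^{-0.7}$, so $e_3\to0$ along any subsequence with $V\le N^{1/3}$. It remains to treat $V>N^{1/3}$, in which case $h^2=O(\log V)$ and $U/V\to1$.

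Let $\omega_0=2\pi-V^{-1/4}$. The contribution of $e^{-V\omega^2/2}$ to $e_3$ is $o(1)$. So is that of $\varphi$ on $\bar\omega<|\omega|<\omega_0$, where $|\varphi|\le e^{-11\sqrt V/24}$. For $\omega=\omega_0+x$ with $x\ge0$, the inequality $(1+x/\omega_0)^2\le e^{h^2\omega_0x}$ gives
\begin{equation*}
\omega^2e^{-h^2\omega^2/2}\le\omega_0^2e^{-h^2\omega_0^2/2}e^{-h^2x^2/2}=(4\pi^2+o(1))\,e^{-2\pi^2h^2}e^{-h^2x^2/2}.
\end{equation*}
Let $\xi$ have characteristic function $\psi$. Then
\begin{align*}
\int\psi(\omega)e^{-h^2(\omega-\omega_0)^2/2}d\omega
&=\frac{\sqrt{2\pi}}h\,\E\big[e^{\ii\omega_0\xi}e^{-\xi^2/(2h^2)}\big]
\le\int\psi(\omega)e^{-h^2\omega^2/2}d\omega\\
&\le\int_{-\bar\omega}^{\bar\omega}e^{-V(1-\cos\omega)}d\omega+O(N^{-0.7})=(1+o(1))\sqrt{2\pi/V}.
\end{align*}
Using $|\varphi|\le\psi$ and counting both signs of $\omega$,
\begin{equation*}
e_3\le(1+o(1))\,8\pi^2Ve^{-2\pi^2h^2}+o(1)\le e^{-\epsilon}+o(1),
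\end{equation*}
since $V\le N/4$. Hence $e_1+e_2+e_3<1$ for large $N$.
\end{proof}

Under dependence, the distributions of $T$ given $D_j=1$ and $D_j=0$ are not translates of each other, so log-concavity is no longer enough. The following criterion takes its place. The errors in \eqref{F2} and \eqref{F3} are proportional to $\rho$, which may be arbitrarily small.

\begin{lemma}\label{lwr}
For each $A\ge1$ there is $C_A$ with the following property. Let $T_0,T_1$ be bounded variables with $\E T_0=0$, $\var(T_0)=V$, and $\E T_1=\rho\ge0$, whose characteristic functions satisfy
\begin{align}
|\varphi_0(\omega)-e^{-V\omega^2/2}|&\le AV|\omega|^3e^{-V\omega^2/4}&&\text{for }|\omega|\le1/A,\label{F1}\\
|\varphi_1(\omega)-(1+\ii\rho\omega)\varphi_0(\omega)|&\le A\rho\,\omega^2e^{-V\omega^2/4}&&\text{for }|\omega|\le1/A,\label{F2}\\
|\varphi_1(\omega)-\varphi_0(\omega)|&\le\rho|\omega|&&\text{for all }\omega.\label{F3}
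\end{align}
Let $G_a$ be the density of $T_a+hZ$. If $h^2\ge C_A\log(e+V)$, then $(G_1/G_0)'(0)\ge0$.
\end{lemma}

\begin{proof}
Let $U=V+h^2$ and $H=G_1-G_0$. Implied constants depend only on $A$. For $C_A\ge16A^2$,
\begin{equation*}
\int_{|\omega|>1/A}(1+\omega^2)e^{-h^2\omega^2/2}d\omega=O(e^{-h^2/(4A^2)})=O(U^{-2}),
\end{equation*}
because $e^{-h^2/(8A^2)}$ is both at most $(e+V)^{-2}$ and $O((1+h^2)^{-2})$. By \eqref{F1} and \eqref{F2},
\begin{equation*}
|\varphi_1(\omega)-\varphi_0(\omega)-\ii\rho\omega e^{-V\omega^2/2}|\le A\rho(\omega^2+V\omega^4)e^{-V\omega^2/4}\qquad\text{for }|\omega|\le1/A.
\end{equation*}
By \eqref{F3}, the left side is at most $2\rho|\omega|$ everywhere. Apply Fourier inversion with these bounds, $V\le U$, and $\int|\omega|^ke^{-U\omega^2/4}d\omega=O(U^{-(k+1)/2})$. The result is
\begin{align*}
G_0(0)&=(2\pi U)^{-1/2}+O(U^{-1}), & G_0'(0)&=O(U^{-3/2}),\\
H(0)&=O(\rho U^{-3/2}), & H'(0)&=\rho(2\pi)^{-1/2}U^{-3/2}+O(\rho U^{-2}).
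\end{align*}
The derivative of $G_1/G_0$ at zero has the sign of
\begin{equation*}
H'(0)G_0(0)-H(0)G_0'(0)=\rho U^{-2}\big\{(2\pi)^{-1}+O(U^{-1/2})\big\}.
\end{equation*}
Since $U\ge C_A$, this is nonnegative for large $C_A$.
\end{proof}

For the game \eqref{game} and complex $z$, define
\begin{equation*}
\Xi(z)=\sum_{\bm d}\exp\Big(\sum_j(b_j+zw_j)d_j+\sum_{j<k}J_{jk}d_jd_k\Big),
\end{equation*}
and let $\Xi_{j,a}(z)$ be the part of the sum with $d_j=a$.

\begin{lemma}\label{lgame}
Suppose Assumption \ref{aSG} holds with $\alpha<1$ and $0\le w_j\le1$. Let $M=1/(1-\alpha)$. The following hold on the disk $|z|\le1/(16M^2)$.
\begin{enumerate}[(a)]
\item $\Xi$ has no zeros, and $\Xi_{j,1}/\Xi_{j,0}=e^{R_j}$ for an analytic $R_j$ with $R_j(0)$ real. Moreover, $\rho_j=R_j'(0)=\E[T\mid D_j=1]-\E[T\mid D_j=0]$ lies in $[0,M]$, and
\begin{equation}\label{key}
|R_j'(z)-\rho_j|\le8M\rho_j(2M-\rho_j)|z|.
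\end{equation}
\item $\kappa=\log\Xi$ satisfies $|\kappa''(z)-\var(T)|\le24M^2\var(T)|z|$. Also $\var(T)\le\frac M4\sum_jw_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\log\Lambda')'(x)=-\tanh(x/2)$, which has modulus at most one when $|\mathrm{Im}\,x|\le\pi/2$. Hence $|\Lambda'(x+\zeta)-\Lambda'(x)|\le2|\zeta|\Lambda'(x)$ for real $x$ and complex $|\zeta|\le1$. Whenever \eqref{key} holds with $\rho_j\in[0,M]$, it implies $|R_j'(z)|\le2\rho_j$ and $|R_j(z)-R_j(0)|\le2\rho_j|z|\le1/8$ on the disk. Therefore, for real $u$,
\begin{multline}\label{step}
\big|\Lambda'(R_j(z)+u)R_j'(z)-\Lambda'(R_j(0)+u)\rho_j\big|\\
\le\Lambda'(R_j(0)+u)\big\{8\rho_j^2+8M\rho_j(2M-\rho_j)\big\}|z|.
\end{multline}

\medskip\noindent{\bf Part (a).} We use induction on the number of units, simultaneously for all real intercepts. With no units, $\Xi=1$. Now fix a unit $j$. For $k\ne j$, let $\Gamma_k$ be the game obtained by deleting $j$ and adding $J_{jl}$ to $b_l$ for each $l<k$, $l\ne j$. The induction hypothesis applies to $\Gamma_k$. Let $\tilde R_k$ and $\tilde\rho_k$ be the quantities it provides for unit $k$ in that game.

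Adding $J_{jk}$ to $b_k$ multiplies the function $\Xi$ of $\Gamma_k$ by $(1+e^{\tilde R_k+J_{jk}})/(1+e^{\tilde R_k})$. Before any additions this function is $\Xi_{j,0}$, and after all of them it is $e^{-b_j-zw_j}\Xi_{j,1}$. So we may take
\begin{equation*}
R_j(z)=b_j+zw_j+\sum_{k\ne j}\int_0^{J_{jk}}\Lambda(\tilde R_k(z)+u)\,du,
\end{equation*}
which is analytic because $|\mathrm{Im}\,\tilde R_k|\le1/8$. Let $a_k=\int_0^{J_{jk}}\Lambda'(\tilde R_k(0)+u)\,du$. Then $0\le a_k\le\tanh(J_{jk}/4)$, so $\sum_ka_k\le\alpha$ and
\begin{equation*}
\rho_j=w_j+\sum_ka_k\tilde\rho_k\in[0,1+\alpha M]=[0,M].
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\alpha\sum_ka_k\tilde\rho_k^2\ge(\rho_j-w_j)^2\ge\rho_j^2-2Mw_j.
\end{equation*}
Applying \eqref{step} to each $\tilde R_k$ and using $M-1=\alpha M$,
\begin{align*}
|R_j'(z)-\rho_j|&\le|z|\Big\{16M^2(\rho_j-w_j)-8M\alpha\sum_ka_k\tilde\rho_k^2\Big\}\\
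&\le|z|\big\{16M^2(\rho_j-w_j)-8M\rho_j^2+16M^2w_j\big\},
\end{align*}
which is \eqref{key}. Finally, $\Xi=\Xi_{j,0}(1+e^{R_j})\ne0$ because $|\mathrm{Im}\,R_j|\le1/8$.

\medskip\noindent{\bf Part (b).} Since $\kappa'=\sum_jw_j\Lambda(R_j)$, we have $\kappa''=\sum_jw_j\Lambda'(R_j)R_j'$. At $z=0$ the terms are nonnegative and sum to $\var(T)$. By \eqref{step}, each differs from its value at zero by at most $24M^2|z|$ times that value. This gives the first claim. Applying (a) with all weights equal to one gives $\sum_k\cov(D_j,D_k)\le M\var(D_j)\le M/4$. These covariances are nonnegative by the FKG inequality, so the second claim follows from $w_jw_k\le(w_j^2+w_k^2)/2$.
\end{proof}

\section{Proofs}\label{sproofs}

Several counterexamples use the following observation. Suppose $T=S+w_0D_0$, where $D_0$ is a fair coin independent of $S$, and let $G$ be the density of $S+hZ$. Then
\begin{equation}\label{odds}
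\frac{p_t(D_0=1)}{p_t(D_0=0)}=\frac{G(t-w_0)}{G(t)}.
\end{equation}
Unless this is nondecreasing in $t$, the outcome $Y=D_0$ gives a sign reversal.

\begin{proof}[Proof of Proposition \ref{prev}]
{\bf Part (a).} Sufficiency is Theorem 1 of \cite{leung}. For necessity, let $w<w'$ be the two smallest distinct positive weights. The increasing event that some unit of weight $w$ is treated has probability one given $T=w$. It has probability less than one given $T=w'$.

\medskip\noindent{\bf Part (b).} Let $S\sim\mathrm{Binomial}(m,\frac12)$ and $T=S+D_0/2$, and take any integer $a$ with $0\le a\le m-2k-1$. The bin $[a+\frac12,a+k+1)$ corresponds to $S\in\{a,\dots,a+k\}$ if $D_0=1$ and to $S\in\{a+1,\dots,a+k\}$ if $D_0=0$. So the mean of $D_0$ in this bin exceeds $\frac12$. The next bin, $[a+k+1,a+2k+\frac32)$, corresponds to $S\in\{a+k+1,\dots,a+2k\}$ if $D_0=1$ and to $S\in\{a+k+1,\dots,a+2k+1\}$ if $D_0=0$. So the mean of $D_0$ there is less than $\frac12$.

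\medskip\noindent{\bf Part (c).} Suppose a kernel $K$ never gives a sign reversal. By \eqref{odds} with $S=0$, $K(t-w_0)/K(t)$ is nondecreasing for all $w_0\in(0,1]$. Thus $K$ is log-concave, it has exponentially decaying tails, and its Fourier transform $\hat K$ is analytic on $\R$.

Now fix $w\in(0,1]$ and let $S$ be $w$ times a centered $\mathrm{Binomial}(m,\frac12)$ variable with $m$ even. Centering only shifts $t$. As $m\to\infty$, dominated convergence shows that the odds in \eqref{odds} tend to $P(t-w_0)/P(t)$, where $P(t)=\sum_{k\in\mathbb Z}K(t-kw)$. This limit is nondecreasing and periodic, hence constant, and integrating $P$ over a period shows that the constant is one. As $w_0$ is arbitrary, $P$ is constant, so $\hat K(2\pi/w)=0$. Then $\hat K$ vanishes on $[2\pi,\infty)$ and hence everywhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfs}]
Let $X_j=w_jD_j$, so that $T=\sum_jX_j$. We first prove the following claim for any finitely supported distribution of $\bm X$. If
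\begin{equation}\label{hyp}
\cov(T,\ind\{X_j>c\}\mid\bm X\in Q)\ge0
\end{equation}
for all $j$, $c$, and boxes $Q$ of positive probability, then $\cov(T,f(\bm X))\ge0$ for every nondecreasing $f$.

We use induction on the number of support points. The case of one point is trivial. Suppose for a contradiction that $\gamma=\cov(T,f(\bm X))<0$. Let $\underline x_j$ and $\bar x_j$ be the smallest and largest values of $X_j$, and let $L=\sum_j(\bar x_j-\underline x_j)>0$. Take $c\in[\underline x_j,\bar x_j)$, and put $B=\ind\{X_j>c\}$ and $\delta=\E[T\mid B=1]-\E[T\mid B=0]$. By \eqref{hyp}, $0\le\delta\le L$. The distributions of $\bm X$ given $B=0$ and given $B=1$ satisfy \eqref{hyp} and have smaller supports. By the induction hypothesis,
\begin{equation*}
\gamma=\E[\cov(T,f\mid B)]+\delta\cov(B,f)\ge\delta\cov(B,f).
\end{equation*}
Hence $\delta>0$ and $\cov(B,f)\le\gamma/\delta\le\gamma/L$. Integrating over $c$ and summing over $j$,
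\begin{equation*}
\gamma=\sum_j\int_{\underline x_j}^{\bar x_j}\cov(\ind\{X_j>c\},f)\,dc\le L\cdot\frac\gamma L=\gamma .
\end{equation*}
Equality forces $\delta=L$ for some $(j,c)$. Then $\bm X$ is supported on the two points $(\underline x_j)_j\le(\bar x_j)_j$. Both $T$ and $f$ are at least as large at the second point as at the first, so $\gamma\ge0$. This contradiction proves the claim.

For any $f$ and $Q$, differentiation gives $h^2\frac{d}{dt}\E_{p_t}[f\mid Q]=\cov_{p_t}(T,f\mid Q)$. The hypothesis of the proposition therefore says that each $p_t$ satisfies \eqref{hyp}. Since the weights are positive, nondecreasing functions of $\bm D$ are nondecreasing functions of $\bm X$. By the claim, their means under $p_t$ are nondecreasing in $t$, and Lemma \ref{lbasic}(a) provides the couplings.
\end{proof}

\noindent{\bf A common reduction.} In proving ordering in Theorems \ref{tind}--\ref{tsg}, we rescale $T$ and $h$ so that all contributions $r$ are at most one and their squares sum to at most $N$. The set of weight vectors satisfying these constraints is convex and contains a strictly positive vector. Also, $p_t$ is weakly continuous in the weights and in $\mu$. By Lemma \ref{lbasic}(a), we may therefore assume that all weights are positive. In Theorem \ref{tind} we may also assume finite support, by rounding each $D_j$ to a fine grid within its interval. It then suffices to verify the hypothesis of Proposition \ref{pfs}.

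\begin{proof}[Proof of Theorem \ref{tind}]
{\bf Sufficiency.} Conditioning $\mu$ on a box preserves independence and does not enlarge the ranges. So it is enough to show that $D_j$ is stochastically increasing in $t$ under $p_t$. Its mass at $d$ is proportional to $\prob(D_j=d)\,G_{-j}(t-w_jd)$, where $G_{-j}$ is the density of $\sum_{k\ne j}w_kD_k+hZ$. When $G_{-j}$ is log-concave, this family has a monotone likelihood ratio. Part (a) now follows from Lemma \ref{llc}(a), and the upper bound in part (b) from Lemma \ref{llc}(b). By Lemma \ref{lbasic}(b), every bandwidth above $h^*(N)$ works.

\medskip\noindent{\bf Necessity.} Fix $\epsilon>0$ and let $2\pi^2h^2=\log(2\pi^2N)-\epsilon$. By Lemma \ref{lbasic}(b), it suffices to find a sign reversal at this bandwidth for large $N$. Let $m$ be the largest odd integer with $m\le N-1$. Let $S$ be a centered sum of $m$ fair coins with unit weights, so that $V=m/4$ and $\varphi(\omega)=\cos^m(\omega/2)$. We evaluate the integral in \eqref{inv}.

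For $|u|\le\pi$ we have $0\le\cos^m(u/2)\le e^{-Vu^2/2}$, and $\cos^m(v/(2\sqrt V))\to e^{-v^2/2}$ for fixed $v$. Also $h^2/\sqrt V\to0$. By dominated convergence, the interval $[-\pi,\pi]$ contributes $(1+o(1))\sqrt{2\pi}\,V^{-3/2}$. Since $m$ is odd, $\varphi(2\pi+u)=-\cos^m(u/2)$. In the same way, each of $[\pi,3\pi]$ and $[-3\pi,-\pi]$ contributes
\begin{equation*}
-(1+o(1))\,4\pi^2e^{-2\pi^2h^2}\sqrt{2\pi/V}.
\end{equation*}
The remainder is $O(e^{-9\pi^2h^2/2})=O(N^{-9/4})$. As $8\pi^2Ve^{-2\pi^2h^2}\to e^\epsilon$,
\begin{equation*}
-2\pi G''(0)=\sqrt{2\pi}\,V^{-3/2}\big(1-e^\epsilon+o(1)\big)<0 .
\end{equation*}
By symmetry $G'(0)=0$, so $\log G$ is strictly convex near zero. Add one more fair coin with a sufficiently small weight $w_0>0$. The squared weights sum to at most $N$, and \eqref{odds} is strictly decreasing near $t=0$.
\end{proof}

\noindent{\bf Reduction for dependent treatments.} Assumptions \ref{aCL} and \ref{aSG} are preserved by tilting and by fixing some treatments. In the latter model, the fixed units are deleted and the other intercepts change. So it suffices to show that $p_t(D_j=1)$ is nondecreasing for every $\mu$ in the class and every nondegenerate $D_j$. The corresponding odds are proportional to $G_1(t)/G_0(t)$, where $G_a$ is the density of $T+hZ$ given $D_j=a$. By \eqref{tilt}, a tilt shifts the argument of this ratio and multiplies it by a constant. Hence it suffices to show $(G_1/G_0)'(t)\ge0$ at $t=\E[T\mid D_j=0]$.

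Let $T_a$ be distributed as $T-\E[T\mid D_j=0]$ given $D_j=a$, and put $V=\var(T_0)$ and $\rho=\E T_1$. We verify the conditions of Lemma \ref{lwr}. In both models $\mu$ is affiliated, so by the FKG inequality we can couple $T_1\ge T_0$. Thus $\rho\ge0$ and $|\varphi_1(\omega)-\varphi_0(\omega)|\le|\omega|\E|T_1-T_0|=\rho|\omega|$, which is \eqref{F3}. It remains to check \eqref{F1} and \eqref{F2} and to bound $V$.

\begin{proof}[Proof of Theorem \ref{tcl}]
Given $D_j=0$, the clusters' contributions to $T$ are independent with ranges at most one. So $V\le N/4$, and \eqref{low} gives \eqref{F1} with $A=3$.

Let $X^a$ be the contribution of $j$'s cluster given $D_j=a$, less its mean given $D_j=0$, and let $\chi_a$ be its characteristic function. By the FKG inequality we can couple $-1\le X^0\le X^1\le1$, and $\E[X^1-X^0]=\rho$. Then
\begin{equation*}
\chi_1(\omega)-(1+\ii\rho\omega)\chi_0(\omega)=\ii\omega\,\E\int_{X^0}^{X^1}(e^{\ii\omega x}-1)\,dx+\ii\rho\omega(1-\chi_0(\omega)),
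\end{equation*}
which has modulus at most $2\rho\omega^2$. The functions $\varphi_a$ equal $\chi_a$ times the characteristic function of the centered contribution of the other clusters. By Lemma \ref{lcf}, the latter has modulus at most $e^{-\frac{11}{24}(V-\frac14)\omega^2}\le1.2\,e^{-V\omega^2/4}$ for $|\omega|\le1$. So \eqref{F2} holds with $A=3$. Lemma \ref{lwr} completes the proof, since $\log(e+N/4)\le2(1+\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsg}]
{\bf Part (a).} Let $A=16M^2$ and $|\omega|\le1/A$. Conditioning on $D_j=0$ gives the game with $j$ deleted. Lemma \ref{lgame}(b) applied to that game yields $V\le MN/4$. Integrating its bound on $\kappa''$ twice gives
\begin{equation*}
\varphi_0(\omega)=e^{-V\omega^2/2+\theta},\qquad|\theta|\le4M^2V|\omega|^3\le V\omega^2/4.
\end{equation*}
Since $|e^\theta-1|\le|\theta|e^{|\theta|}$, this proves \eqref{F1}. It also gives $|\varphi_0(\omega)|\le e^{-V\omega^2/4}$.

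Next, $\varphi_1(\omega)=\varphi_0(\omega)e^\Delta$ with $\Delta=R_j(\ii\omega)-R_j(0)$, and $\rho=\rho_j$. By \eqref{key}, $|\Delta-\ii\rho\omega|\le8M^2\rho\omega^2$ and $|\Delta|\le2\rho|\omega|\le1$. Hence
\begin{equation*}
|e^\Delta-1-\ii\rho\omega|\le|\Delta|^2+8M^2\rho\omega^2\le12M^2\rho\omega^2,
\end{equation*}
which proves \eqref{F2}. Lemma \ref{lwr} applies once $h^2\ge C_A\log(e+MN/4)$, and this holds for a suitable $C_\alpha$.

\medskip\noindent{\bf Part (b).} Let unit 0 be a fair coin with no peers. On the other $m=n-1$ units, set $J_{jk}=J=4\alpha/m$ and $b_j=-J(m-1)/2$. Then $(m-1)\tanh(J/4)\le\alpha$. Let $S$ be the number treated among these units, less $m/2$. The probability of their assignment is proportional to $\exp\{\frac{\alpha m}2(2S/m)^2\}$, which is the Curie--Weiss model with inverse temperature $\alpha$. As $\alpha>1$, $2S/m$ converges in distribution to $\pm x$ with equal probabilities, where $x>0$ solves $x=\tanh(\alpha x)$ \citep[\S IV.4]{ellis}.

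Let $h\le xm/8$, and suppose that \eqref{odds} with $w_0=1$ is nondecreasing. By symmetry of $G$ it equals one at $t=\frac12$, so $G(u+1)\le G(u)$ for all $u\ge0$. With $a=\lfloor xm/4\rfloor$, it follows that
\begin{equation*}
\prob(S+hZ\in[a,3a])\le2\,\prob(S+hZ\in[0,a])=\prob(|S+hZ|\le a).
\end{equation*}
As $m\to\infty$, uniformly over such $h$, the left side is at least $\frac12\prob(|Z|<2)-o(1)$ and the right side is at most $\prob(Z\ge2)+o(1)$. This is a contradiction for large $m$. So we may take $c_\alpha=x/16$.
\end{proof}

\end{document}
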